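\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\gR{\mathbb R}\newcommand\gC{\mathbb C}\newcommand\gZ{\mathbb Z}
\newcommand\ka{\mathfrak a}\newcommand\kb{\mathfrak b}\newcommand\kc{\mathfrak c}
\newcommand\kg{\mathfrak g}\newcommand\kh{\mathfrak h}\newcommand\km{\mathfrak m}
\newcommand\kn{\mathfrak n}\newcommand\kr{\mathfrak r}\newcommand\kz{\mathfrak z}
\newcommand\kU{\mathfrak U}
\newcommand\caS{\mathcal S}\newcommand\caO{\mathcal O}\newcommand\caK{\mathcal K}
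\newcommand\caL{\mathcal L}\newcommand\caM{\mathcal M}\newcommand\caJ{\mathcal J}
\newcommand\ehH{\mathcal H}\newcommand\ehF{\mathcal F}
\newcommand\eps{\varepsilon}\newcommand\Cl{\mathrm{Cl}}\newcommand\GL{\mathrm{GL}}
\newcommand\tR{\widetilde R}
\DeclareMathOperator\Ad{Ad}\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ind{Ind}\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Ann{Ann}\DeclareMathOperator\ev{ev}
\DeclareMathOperator\supp{supp}\DeclareMathOperator\sgn{sgn}

\title{Superunitary representations of real algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Goursac and Michel defined superunitary representations on Hilbert superspaces with an
indefinite inner product, and determined the strong superunitary dual of the Heisenberg
supergroups. We carry out the orbit method in their framework for every real linear algebraic
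supergroup.

The main result is a super version of Duflo's classification theorem. Every irreducible admissible
superunitary representation is induced from the product of a Schr\"odinger--metaplectic
representation with a projective representation of a reductive supergroup. The inducing data are
read off from coadjoint orbits and are unique up to conjugation. We determine exactly which data
give superunitary representations. The answer involves a sign obstruction with no counterpart for
Lie groups. We also prove that every irreducible strong superunitary representation is admissible,
has finite length over the underlying Lie group, and satisfies Schur's Lemma.

\medskip\noindent MSC classes: 22E45, 22E27, 58C50, 46C20
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit method describes the irreducible unitary representations of a Lie group in terms of its
coadjoint orbits. Kirillov established it for nilpotent groups \cite{Kirillov}. For a general real
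algebraic group, it takes the form of Duflo's theorem \cite{Duflo}: the unitary dual is assembled
from the duals of certain reductive groups attached to the orbits. Du Cloux developed the parallel
theory for smooth representations \cite{duCloux89,duCloux91}.

The problem of extending the orbit method to Lie supergroups goes back to Kostant
\cite{Kostant77} and Kac \cite[5.5.4]{Kac}; see the introduction of \cite{AHW}. For the standard,
positive definite, notion of unitarity, it was solved for super-Poincar\'e groups in \cite{CCTV} and
for nilpotent supergroups in \cite{Salmasian}. There, a linear form $\ell$ contributes only if the
quadratic form $\ell([X,X])$ on odd vectors is semidefinite of the right sign. Many supergroups have no
non-trivial representation of this kind \cite{NS}.

\medskip

De Goursac and Michel \cite{GM} removed the positivity constraint. They call {\bf Hilbert
superspace} a graded complex vector space $\ehH$ with a homogeneous superhermitian form
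$\langle-,-\rangle$ which has a fundamental symmetry. This is an isometry $J$, with $J^4=1$, such
that $\langle-,J-\rangle$ makes $\ehH$ a Hilbert space. The resulting topology does not depend on
$J$.

\begin{definition}[\cite{GM}]
Let $G=(G_0,\kg)$ be a super Harish-Chandra pair. A {\bf superunitary representation} (SUR) of $G$
on a Hilbert superspace $\ehH$ consists of
\begin{itemize}
\item a strongly continuous representation $\pi_0$ of $G_0$ by even isometries of $\ehH$;
\item a $G_0$-equivariant representation $\pi_*$ of $\kg$, extending $d\pi_0$, by skew-symmetric
operators on the space $\ehH^\infty$ of smooth vectors.
\end{itemize}
It is {\bf irreducible} if it has no closed invariant graded subspace other than $0$ and $\ehH$.
\end{definition}

A {\bf strong} SUR is one for which $\pi_0$ is unitarizable and an additional domain condition
holds. For Heisenberg supergroups of any signature, \cite{GM} proves a Stone--von Neumann theorem,
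classifies the irreducible strong SUR's and constructs the metaplectic representation. For other
supergroups, Schur's Lemma is obtained there only for strong SUR's such that $\pi_0$ decomposes
discretely, with one finite multiplicity. Later work has dealt with particular representations
\cite{BF,BC}, with the regular representation and its decomposition in examples
\cite{Tuynman17,Tuynman26}, and with the globalization of Harish-Chandra supermodules
\cite{Alldridge}.

\medskip

In this paper we treat all real linear algebraic supergroups. We work in the slightly larger class
of Nash supergroups, which is stable under finite coverings. Such a supergroup has a convolution
algebra $\caS(G)$ of Schwartz densities.

Since $\pi_0$ need not be unitary, a finiteness condition and a weak notion of equivalence are
required. This is already so for Banach representations of $\mathrm{SL}(2,\gR)$ \cite{Soergel}. We
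follow Fell \cite{Fell} and call a SUR {\bf admissible} if $\pi_0$ has moderate growth and some
element of $\caS(G)$ acts by a non-zero operator of finite rank. An irreducible admissible SUR
contains a smallest non-zero $\caS(G)$-submodule, which is dense. We call it the {\bf core}. It plays the
role of the Harish-Chandra module. The {\bf superunitary dual} $\widehat G$ is the set of these
cores, up to isomorphism and change of parity. It lies in the set $\Irr(G)$ of all admissible
simple smooth representations.

To each coadjoint orbit in $\kg_0^*$ we attach, in Section \ref{sec-orbits}, a conjugacy class of
{\bf terminal triples} $t=(B,\km,f)$. Here $B$ is a sub-supergroup and $f$ is an invariant linear form
on an ideal $\km$ of its Lie superalgebra. Modulo the kernel of $f$, the supergroup $B$ is the
product of a normal Heisenberg supergroup and of a {\bf little supergroup} $R_t$. The latter is a
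central extension, by at most one dimension, of a supergroup with trivial unipotent radical. The
triple determines
\begin{itemize}
\item a double covering $\tR_t$ of $R_t$ and a Schr\"odinger--metaplectic representation $\omega_t$;
\item the modulus character $\delta$ of $B$ in $G$, which may take negative values;
\item a locally constant function $\eps_t:\tR_{t,0}\to\{\pm1,\pm i\}$, given by \eqref{eq-eps}.
\end{itemize}
We write $\Irr(\tR_t)$ for the set of genuine admissible simple representations of $\tR_t$, and
$\circledast$ for the graded tensor product, halved when it splits into two copies (see Section
\ref{sec-svn}).

\begin{theorem}\label{thm-main}
Let $G$ be a Nash supergroup.
\begin{enumerate}
\item For each terminal triple $t=(B,\km,f)$ and each $\tau\in\Irr(\tR_t)$, the representation
\[
\Ind_B^G\big(|\delta|^{-1/2}\otimes(\tau\circledast\omega_t)\big)
\]
has a smallest non-zero submodule $\pi_{t,\tau}$.
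\item The map $(t,\tau)\mapsto\pi_{t,\tau}$ is a bijection from the set of $G_0$-conjugacy classes
of such pairs onto $\Irr(G)$.
\item The representation $\pi_{t,\tau}$ belongs to $\widehat G$ if and only if $\tau$ carries a
non-zero continuous homogeneous superhermitian form for which
\[
\tau(k)^\dag\tau(k)=\eps_t(k)\quad(k\in\tR_{t,0}),\qquad \tau(X)^\dag=-\tau(X)\quad(X\in\kr_t).
\]
\end{enumerate}
\end{theorem}

For strong SUR's, admissibility is automatic, and the core with its inner product determines the
representation.

\begin{theorem}\label{thm-strong}
Let $(\ehH,\pi_0,\pi_*)$ be an irreducible SUR of a Nash supergroup, with $\pi_0$ unitarizable.
Then $\pi_0$ is a finite direct sum of irreducible unitary representations, the SUR is admissible,
and its even self-intertwiners are scalar. Two such SUR's are superunitarily equivalent if and only
if there is an even isometric isomorphism between their cores.
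\end{theorem}

Like Duflo's theorem, Theorem \ref{thm-main} is a reduction to the reductive case, and it does not
classify the representations of reductive supergroups. Here reductive means that the unipotent
radical is trivial \cite{GZ}. This class includes the supergroups of Cartan type, whose even part is
not reductive. When the odd part of $\kg$ lies in the unipotent radical, as for the
super-Poincar\'e groups of any signature, the little groups are ordinary reductive groups up to a
central factor. The classification is then complete, in terms of Harish-Chandra modules (Corollary
\ref{cor-radical}).

The reduction along Abelian ideals down to a Heisenberg group is the classical strategy of
\cite{Kirillov,Duflo}, and the use of Schwartz algebras comes from \cite{duCloux89,duCloux91}.
Three further difficulties appear here. First, stabilizers have non-zero odd codimension and $\pi_0$
is not unitary, so the imprimitivity theorem of \cite{CCTV} does not apply. We replace it by an
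explicit multiplier of $\caS(G)$, which localizes a representation at one point of a superorbit.
Second, the stabilizers are disconnected in general. Their elements may act on spinors by odd
operators, and may reverse the sign of Berezin integrals. This is the origin of $\eps_t$. Third, an
invariant form does not by itself provide a Hilbert superspace whose smooth vectors are preserved
by the odd operators. Such a space has to be constructed.

\medskip

The paper is organized as follows.

Section \ref{sec-prelim} collects what we need on Nash supergroups and their smooth representations.

In Section \ref{sec-completion}, we show that $\widehat G$ consists of the elements of $\Irr(G)$
which carry an invariant form.

Section \ref{sec-orbits} defines terminal triples and relates them to coadjoint orbits.

Sections \ref{sec-mackey} and \ref{sec-svn} contain the two reduction steps, along an Abelian ideal
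and along a Heisenberg ideal.

Theorems \ref{thm-main} and \ref{thm-strong} are proved in Section \ref{sec-dual}, and Section
\ref{sec-appl} gives applications.

\subsection*{Notations}
Graded means $\gZ_2$-graded, and $|v|$ is the degree of a homogeneous element. Ideals and
submodules are graded, and tensor products of operators follow the sign rule. Enveloping algebras
$\kU(\kg)$ are complexified, and $\kU_k(\kg)$ is their usual filtration. A linear form on $\kg_0$ is
extended by zero on $\kg_1$.

\section{Preliminaries}\label{sec-prelim}

This section fixes the classes of supergroups and of representations used in the sequel.

\subsection{Nash supergroups}

An almost linear Nash group is a semialgebraic Lie group which has a Nash representation with finite
kernel. We use the following facts from \cite{Sun}. This class contains the real linear algebraic
groups. It is stable under Nash subgroups, quotients and finite coverings, and its members have a
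Levi decomposition. A unipotent subgroup acts unipotently in every Nash representation. If it is
normal, it therefore acts trivially in the irreducible ones. The orbits of a Nash representation are
locally closed submanifolds.

A {\bf Nash supergroup} is a super Harish-Chandra pair $G=(G_0,\kg)$, where $G_0$ is an almost
linear Nash group acting on the real Lie superalgebra $\kg$ by a Nash representation. A {\bf
unipotent ideal} is a $G_0$-stable ideal of $\kg$ whose even part lies in the Lie algebra of the
unipotent radical of $G_0$. It is nilpotent by Engel's theorem, and it defines a normal Nash
sub-supergroup. The largest unipotent ideal is the {\bf unipotent radical} of $G$. If it vanishes,
$G$ is {\bf reductive}.

We fix a Nash representation $\rho$ of $G_0$ with finite kernel, and set
$\|g\|=\max(\|\rho(g)\|,\|\rho(g)^{-1}\|)$. A large negative power of $\|g\|$ is integrable.

\subsection{Smooth representations}

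A {\bf smooth representation} of $G$ is a graded Fr\'echet space $E$ with a smooth even action of
$G_0$ and a $G_0$-equivariant continuous action of $\kg$ extending its differential. We always
require {\bf moderate growth}: for each continuous seminorm $p$, there are a continuous seminorm
$p'$ and an integer $d$ such that $p(gv)\le\|g\|^dp'(v)$.

Let $\caS(G_0)$ be the convolution algebra of smooth densities all of whose invariant derivatives
are integrable against all powers of $\|g\|$ \cite{duCloux91,BK}. The {\bf Schwartz algebra} of $G$ is
\[
\caS(G):=\kU(\kg)\otimes_{\kU(\kg_0)}\caS(G_0)\simeq\textstyle\bigwedge\kg_1\otimes\caS(G_0).
\]
Its product is determined by $\phi\, u=\sum_ju_j\,(c_j\phi)$, for $\phi\in\caS(G_0)$ and
$u\in\kU(\kg)$ with $\Ad_gu=\sum_jc_j(g)u_j$. It is a nuclear Fr\'echet algebra, and a smooth
representation under left multiplication. It acts continuously on each smooth representation, and
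every vector $v$ lies in the closure of $\caS(G)v$. For homogeneous $v$, the module $\caS(G)v$ with its
quotient topology is again a smooth representation.

\begin{definition}
A non-zero smooth representation $E$ is
\begin{itemize}
\item {\bf irreducible} if its only closed invariant graded subspaces are $0$ and $E$;
\item {\bf simple} if $\caS(G)v=E$ for all homogeneous $v\ne0$;
\item {\bf admissible} if some element of $\caS(G)$ acts by a non-zero operator of finite rank.
\end{itemize}
We denote by $\Irr(G)$ the set of admissible simple representations, up to isomorphism and change
of parity.
\end{definition}

By the open mapping theorem, the topology of a simple representation is determined by its module
structure. The next lemma follows the pattern of \cite{Fell}.

\begin{lemma}\label{lem-core}
Let $E$ be irreducible and admissible, and let $\caJ\subseteq\caS(G)$ be the ideal of elements acting
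with finite rank.
\begin{enumerate}
\item The space $\caJ E$ is dense and lies in every non-zero submodule. It is an admissible simple
representation, called the {\bf core} of $E$.
\item The even continuous endomorphisms of $E$ are scalar.
\item Two elements of $\Irr(G)$ with the same annihilator in $\caS(G)$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\ne0$ and $a\in\caJ$ be homogeneous. As $\caS(G)v$ is dense, $a\,\caS(G)v$ is dense in the
finite dimensional space $aE$, hence equal to it. This gives (i). An even endomorphism preserves
$aE$. So it has a non-zero eigenspace, which is closed and invariant. This gives (ii).

Let $E,E'\in\Irr(G)$ have the same annihilator, and let $\mathcal A$ be the quotient of $\caS(G)$ by
it. Take a homogeneous $a\neq 0$ in $\mathcal A$ of finite rank on $E$. Evaluation at finitely many
vectors embeds $\mathcal Aa$ in a finite sum of copies of $E$, with either parity. Since $aE'\ne0$, the
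module $E'$ is a quotient of $\mathcal Aa$, up to parity. This gives (iii).
\end{proof}

\subsection{Hermitian representations}

Let $\chi$ be a real Nash character of $G$. This is a Nash morphism $G_0\to\gR^\times$ whose
differential, extended by zero, vanishes on $[\kg,\kg]$. The rules
\[
g^*=\chi(g)g^{-1},\qquad X^*=d\chi(X)-X,\qquad (ab)^*=(-1)^{|a||b|}b^*a^*
\]
define an antilinear involution of $\caS(G)$. A sesquilinear pairing is {\bf $\chi$-invariant} if
\begin{equation}\label{eq-inv}
\langle b^*v,w\rangle=(-1)^{|b||v|}\langle v,bw\rangle\qquad(b\in\caS(G)).
\end{equation}
A smooth representation is {\bf $\chi$-Hermitian} if it has a non-zero continuous homogeneous
$\chi$-invariant form which is superhermitian, i.e.\
$\overline{\langle v,w\rangle}=(-1)^{|v||w|}\langle w,v\rangle$. We omit $\chi$ when $\chi=1$.

\begin{lemma}\label{lem-herm}
For $E\in\Irr(G)$, there is a unique $E^\chi\in\Irr(G)$ with annihilator $(\Ann E)^*$. It has a
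non-degenerate continuous $\chi$-invariant pairing with $E$. The representation $E$ is
$\chi$-Hermitian if and only if $E^\chi=E$.
\end{lemma}

\begin{proof}
Let $E^\dag$ be the complex conjugate of the continuous dual of $E$, made into a module by
\eqref{eq-inv}. Let $\eta\ne0$ be homogeneous in $E^\dag$. The functionals $\eta\circ b$ separate the
points of $E$, since $E$ is simple. So, for $a\in\caJ$, the functionals $\eta\circ ba$ exhaust those
which factor through $a$. Hence $\caJ^*E^\dag\subseteq\caS(G)\eta$. Therefore $E^\chi:=\caJ^*E^\dag$,
with its quotient topology, is simple and non-degenerately paired with $E$. Its annihilator is
$(\Ann E)^*$, and $\caJ^*$ acts on it with finite rank. Uniqueness is Lemma \ref{lem-core}.

If $E$ is $\chi$-Hermitian, its form is non-degenerate and $\Ann E$ is stable under $*$. Conversely,
if $E^\chi=E$, then $E$ has a non-zero homogeneous invariant form $\beta$. The form
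$\beta'(v,w)=(-1)^{|v||w|}\overline{\beta(w,v)}$ is invariant as well. The forms $\beta+\beta'$ and
$i(\beta-\beta')$ are superhermitian, and one of them is non-zero.
\end{proof}

\subsection{Induced representations}\label{subsec-ind}

Let $H=(H_0,\kh)$ be a Nash sub-supergroup of $G$ and $F$ a smooth representation of $H$. The space
$\Ind_H^GF$ consists of the maps $\varphi:\kU(\kg)\times G_0\to F$ which are linear in $u$, smooth
and of moderate growth in $g$, and satisfy
\[
\varphi(Yu,g)=Y\varphi(u,g),\qquad \varphi(\Ad_ku,kg)=k\,\varphi(u,g),\qquad
\varphi(uX,g)=\tfrac{d}{dt}\big|_0\varphi(u,e^{tX}g),
\]
for $Y\in\kh$, $k\in H_0$ and $X\in\kg_0$. The supergroup acts by
$(g'\varphi)(u,g)=\varphi(u,gg')$ and $(X\varphi)(u,g)=\varphi(u\Ad_gX,g)$, and $\caS(G)$ acts by
integration. Finite sums of submodules $\caS(G)\varphi$ are smooth representations for their quotient
topology. The evaluation $\varphi\mapsto\varphi(1,1)$ is $H$-equivariant, and its kernel contains no
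non-zero submodule. Conversely, a morphism of $H$-representations $\ev:E\to F$ gives the morphism of
$\caS(G)$-modules $E\to\Ind_H^GF$ which sends $v$ to $(u,g)\mapsto\ev(ugv)$.

The elements of $\Ind_H^GF$ are sections of a locally trivial bundle over the supermanifold
$H\backslash G$ \cite{Kostant77}. In particular, there are non-zero ones with compact support modulo
$H_0$. The {\bf modulus character} of $H$ in $G$ is
\[
\delta_{G/H}(k):=\big|\det(\Ad_k|_{\kg_0/\kh_0})\big|\ \det(\Ad_k|_{\kg_1/\kh_1})^{-1}.
\]
There is no absolute value on the odd factor. The bundle induced from $\delta_{G/H}^{-1}$ is that of
Berezin densities, so its compactly supported sections have a $G$-invariant integral \cite{AH}.

\section{Superunitary completions}\label{sec-completion}

We show here that the existence of a Hilbert superspace is equivalent to that of an invariant form.

Let $\ehH$ be an irreducible SUR of moderate growth, i.e.\ $\|\pi_0(g)\|\le C\|g\|^d$. The operators
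$\pi_*(X)$ are continuous on $\ehH^\infty$ by the closed graph theorem, so $\ehH^\infty$ is a smooth
representation. It is irreducible. Indeed, let $F\subseteq\ehH^\infty$ be closed and invariant, with
closure $\overline F$ in $\ehH$. Then $\caS(G_0)\overline F\subseteq F$, whence
$\overline F\cap\ehH^\infty=F$. If $\ehH$ is admissible, its core is by definition that of
$\ehH^\infty$.

\begin{theorem}\label{thm-completion}
An element $E$ of $\Irr(G)$ belongs to $\widehat G$ if and only if it is Hermitian.
\end{theorem}

\begin{proof}
A core is dense, hence Hermitian. Conversely, let $E$ be Hermitian. We proceed in four steps.

\textbf{1. A Hilbert norm.} As a quotient of $\caS(G)$, the space $E$ is nuclear. So it has a
continuous Hilbert norm $p_0$, for which $E_0\perp E_1$, such that
$|\langle v,w\rangle|\le p_0(v)p_0(w)$. Let $(u_j)$ be a homogeneous basis of $\kU_k(\kg)$, with
$k=\dim\kg_0+\dim\kg_1$. For $d$ large and $dg$ a right Haar measure, set
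\[
p(v)^2:=\sum_j\int_{G_0}p_0(g\,u_jv)^2\,\|g\|^{-d}\,dg .
\]
This is a continuous Hilbert norm. It satisfies $p(gv)\le C\|g\|^{d'}p(v)$, and $p_0\le Cp$ by
Sobolev's lemma. Since $k\ge\dim\kg_1$, the Poincar\'e--Birkhoff--Witt theorem gives
$\kU(\kg)=\kU_k(\kg)\kU(\kg_0)$. So, for $u\in\kU(\kg)$, the seminorm $p(uv)$ is bounded by a finite sum
of terms $p(u'v)$ with $u'\in\kU(\kg_0)$. It follows that each $b\in\caS(G)$ is $p$-bounded, and that
its norm is a continuous seminorm on $\caS(G)$.

\textbf{2. The Hilbert superspace.} We use the classical construction of a Krein space from a
Hilbert majorant \cite{Bognar}. On the $p$-completion of $E$, write $\langle v,w\rangle=(v,Tw)_p$. If
the form is odd, $T$ is odd and self-adjoint. If it is even, $T$ is even, self-adjoint on the even
part and skew-adjoint on the odd part. In both cases $T$ is normal. Put $q(v)^2:=(v,|T|v)_p$. Then
$|\langle v,w\rangle|\le q(v)q(w)$, so $q$ is a norm on $E$. Let $\ehH$ be the $q$-completion. The
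unitary operator $J$ of $(\ker T)^\perp$ defined by $TJ=|T|$ commutes with $T$ and satisfies $J^4=1$.
It induces a fundamental symmetry of $\ehH$.

Let $S,S'$ be $p$-bounded operators on $E$ with $\langle Sv,w\rangle=\langle v,S'w\rangle$. Taking
Hilbert adjoints gives $p(|T|Sv)\le\|S'\|_p\,p(|T|v)$. By the Heinz inequality,
\[
\|S\|_q^2\le\|S\|_p\|S'\|_p .
\]
This applies to the elements of $G_0$ and of $\caS(G)$. Thus $G_0$ acts on $\ehH$ by a strongly
continuous isometric representation of moderate growth, and $\caS(G)$ acts continuously on $\ehH$.

\textbf{3. The odd operators.} By the Dixmier--Malliavin theorem \cite{DM}, each $v\in\ehH^\infty$ is a
finite sum $\sum\phi_jv_j$ with $\phi_j\in\caS(G_0)$ and $v_j\in\ehH$. Set
$\pi_*(X)v:=\sum(X\phi_j)v_j$. For $w\in E$ we have
$\langle w,\pi_*(X)v\rangle=-(-1)^{|X||w|}\langle Xw,v\rangle$, so the result does not depend on the
decomposition. It is a smooth vector, because $\caS(G)$ is a smooth representation. The commutation
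relations, the equivariance and the skew-symmetry follow from the corresponding identities in
$\caS(G)$. So $\ehH$ is a SUR.

\textbf{4. Irreducibility.} For $a\in\caJ$, density gives $a\ehH=aE$. Moreover $\caJ^*=\caJ$, since the
form is non-degenerate. Let $\ehF\ne0$ be a closed invariant graded subspace, and $v\ne0$ a
homogeneous smooth vector in it. If $\caJ v=0$, then $v$ is orthogonal to $\caJ E=E$, which is
impossible. So $\ehF\cap E\ne0$, whence $E\subseteq\ehF$ and $\ehF=\ehH$. Thus $\ehH$ is irreducible and
admissible, with core $E$.
\end{proof}

\section{Coadjoint orbits and little supergroups}\label{sec-orbits}

We now construct the parameters of Theorem \ref{thm-main}.

A {\bf triple} $t=(B,\km,f)$ consists of a Nash sub-supergroup $B=(B_0,\kb)$ of $G$, a unipotent ideal
$\km$ of $\kb$, and a form $f\in\km_0^*$ which is fixed by $B_0$ and vanishes on $[\kb,\km]$. Let
$\bar B$ be the quotient of $B$ by the ideal $\ker f\subseteq\km$. The image $\kz$ of $\km$ is even,
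central and of dimension at most one. Let $\kn$ be the unipotent radical of $\bar B$, let $\kz_2$ be the
second term of its ascending central series, and set
\[
\ka(t):=\text{the center of }\kz_2 .
\]
This is an Abelian unipotent ideal of $\bar\kb$. It contains the center of $\kn$, hence $\kz$.

If $\ka(t)\ne\kz$, each extension $\lambda\in\ka(t)_0^*$ of $f$ defines a {\bf successor}
$(B',\km',f')$ of $t$. The ideal $\km'$ is the preimage of $\ka(t)$, the form $f'$ is the pull-back of
$\lambda$, and $B'$ is the stabilizer:
\[
B'_0=\{g\in B_0\mid f'\circ\Ad_g=f'\},\qquad\kb'=\{X\in\kb\mid f'([X,\km'])=0\}.
\]
It is a triple, and $\dim\km'>\dim\km$.

\begin{definition}
A {\bf terminal triple} is a triple $t$ with $\ka(t)=\kz$ which is obtained from $(G,0,0)$ by a chain
of successors.
\end{definition}

The forms chosen along the chain are restrictions of $f$. So a terminal triple determines its
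chain, and its stabilizer in $G_0$ is $B_0$. Each $\ell\in\kg_0^*$ defines a terminal triple $t(\ell)$,
obtained by choosing at each step the restriction of $\ell$. All terminal triples arise in this way.

\begin{lemma}\label{lem-terminal}
Let $t$ be terminal. If $f=0$, then $\bar B$ is reductive. Otherwise, $\kn$ is a Heisenberg Lie
superalgebra with center $\kz$. In both cases, write $\kn=\kz\oplus W$ and let $R_t=(R_{t,0},\kr_t)$ be
the normalizer of $W$ in $\bar B$. Then
\begin{equation}\label{eq-jacobi}
\bar\kb=\kr_t\oplus W,\qquad\bar B_0=R_{t,0}\cdot\exp W_0,
\end{equation}
the second decomposition is unique, and $R_t/\exp\kz$ is reductive.
\end{lemma}

\begin{proof}
The center of $\kn$ is $\kz$. If $\kz=0$, then $\kn=0$ and there is nothing more to prove. Otherwise,
the bracket defines a non-degenerate form on $\kz_2/\kz$ with values in $\kz$. Each element of $\kn$
maps $\kz_2/\kz$ to $\kz$, so it acts on $\kz_2$ as an element of $\kz_2$. Hence $\kn=\kz_2+\kc$, where
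$\kc$ is the centralizer of $\kz_2$ in $\kn$. The ideal $\kc/\kz$ of the nilpotent superalgebra $\kn/\kz$
meets its center $\kz_2/\kz$ trivially. So $\kc=\kz$ and $\kn=\kz_2$.

Extend $f$ by zero on $W$, so that $R_t$ is the stabilizer of $f$. By non-degeneracy, $\exp W_0$ acts
simply transitively on the extensions of $f|_\kz$ to $\kn_0$. Likewise, each form $f([X,-])$ on $W$ is
given by a unique element of $W$. This proves \eqref{eq-jacobi}. Finally, $R_t/\exp\kz$ is the quotient
of $\bar B$ by its unipotent radical.
\end{proof}

Two choices of $W$ are conjugate under $\exp\kn_0$. The next statement shows that the orbit space
decomposes in the same way as the dual does in Theorem \ref{thm-main}.

\begin{proposition}\label{prop-orbits}
Let $t$ be terminal. The coadjoint orbits $G_0\cdot\ell$ such that $t(\ell)$ is conjugate to $t$ are in
bijection with the coadjoint orbits of $R_{t,0}$ which restrict to $f$ on $\kz$.
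\end{proposition}

\begin{proof}
Consider one step of the chain, with $\ka$ and $\lambda$ as above, and let $H$ be the stabilizer of
$\lambda$ in $\bar B$. The $\bar B_0$-orbits in $\bar\kb_0^*$ lying over the orbit of $\lambda$ correspond
to the $H_0$-orbits of extensions $\ell$ of $\lambda$. For such $\ell$ we have
$\exp(\ka_0)\cdot\ell=\ell+\kh_0^\perp$. So they correspond to the coadjoint orbits of $H_0$ over
$\lambda$. At the end of the chain, each $\exp(W_0)$-orbit of extensions of $f|_\kz$ contains exactly
one form vanishing on $W_0$.
\end{proof}

\section{Reduction along an Abelian ideal}\label{sec-mackey}

In this section, $\ka$ is an Abelian unipotent ideal of $\kg$. For $\lambda\in\ka_0^*$, let $H$ be its
stabilizer in $G$. A {\bf $\lambda$-representation} is a smooth representation of $H$ in which each
$a\in\ka$ acts by $i\lambda(a)$. We denote by $\Irr(H,\lambda)\subseteq\Irr(H)$ the corresponding
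subset.

\begin{theorem}\label{thm-mackey}
\begin{enumerate}
\item For $F\in\Irr(H,\lambda)$, the module $\Ind_H^GF$ has a smallest non-zero submodule $I(F)$. It
belongs to $\Irr(G)$.
\item The map $(\lambda,F)\mapsto I(F)$ is a bijection from $G_0$-conjugacy classes of pairs onto
$\Irr(G)$.
\item Let $\chi$ be a real Nash character of $G$. Then $I(F)$ is $\chi$-Hermitian if and only if $F$ is
$\chi\delta_{G/H}^{-1}$-Hermitian.
\end{enumerate}
\end{theorem}

We first locate a representation on an orbit in $\ka_0^*$. We then build an operator which extracts
its fiber at one point.

\subsection{The support}

For $\gamma\in C_c^\infty(\ka_0^*)$, let $[\gamma]\in\caS(\exp\ka_0)$ be the density such that
$\int e^{ix(a)}\,d[\gamma](e^a)=\gamma(x)$. Since $\Ad_{e^a}$ is polynomial in $a$, we have for
$X\in\kg$
\begin{equation}\label{eq-commute}
X[\gamma]=\sum_j[D_j\gamma]X_j,\qquad[\gamma]X=\sum_jX_j[D'_j\gamma],
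\end{equation}
where $(X_j)$ is a basis of $\kg$ and $D_j,D_j'$ are differential operators. The {\bf support} $\supp E$
of a smooth representation is the complement of the largest open set $\Omega\subseteq\ka_0^*$ such that
$[C_c^\infty(\Omega)]E=0$. It is closed and $G_0$-invariant, and it is non-empty if $E\ne0$. The {\bf
fiber} of $E$ at $\lambda$ is the $\lambda$-representation
\[
\Phi_\lambda E:=E\Big/\ \overline{\textstyle\sum_{a\in\ka}(a-i\lambda(a))E}.
\]

\begin{lemma}\label{lem-support}
If $E$ is irreducible, its support is the closure of an orbit $\caO$, and $\Phi_\lambda E\ne0$ for
$\lambda\in\caO$.
\end{lemma}

\begin{proof}
Put $\Sigma=\supp E$, and let $\Omega$ be an invariant open set meeting $\Sigma$. By \eqref{eq-commute},
the span of $[C_c^\infty(\Omega)]E$ is invariant, hence dense. So, if $\Omega'$ is another such set, the
product $[C_c^\infty(\Omega')][C_c^\infty(\Omega)]$ does not kill $E$, and $\Omega\cap\Omega'$ meets
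$\Sigma$. By Baire's theorem, $\Sigma$ has a dense orbit $\caO$. It is open in $\Sigma$, since it is
locally closed.

Now take $\Omega=\ka_0^*\setminus(\Sigma\setminus\caO)$, and let $\mathcal I\subseteq C_c^\infty(\Omega)$
be the ideal of functions vanishing on $\caO$. Let $\eta\ne0$ be a continuous functional on $E$. By
moderate growth, the distributions $\gamma\mapsto\eta([\gamma]v)$ have order at most $k$, with $k$
independent of $v$. On $\Omega$, they are supported in $\caO$. So $\eta$ vanishes on
$[\mathcal I^{k+1}]E$, and $[\mathcal I]E$ cannot be dense. The quotient $E'$ of $E$ by its closure is a
non-zero smooth representation of $G_0$. The algebra $C_c^\infty(\Omega)$ acts on it non-trivially,
through $C_c^\infty(\caO)$.

Let $\eta$ be a continuous functional on $E'$ and let $\phi\in\caS(G_0)$ have compact support. Consider
the distributions $T_v(\gamma)=\eta(\phi[\gamma]v)$ on $\caO$. If $X^\sharp$ is the vector field defined
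by $X\in\kg_0$, then
\[
T_v(X^\sharp\gamma)=\eta\big((\phi X)[\gamma]v\big)-\eta\big(\phi[\gamma]Xv\big).
\]
The functionals $\eta\circ(\phi u)$, for $u\in\kU(\kg_0)$, are all bounded by multiples of a single
seminorm. So all the derivatives of $T_v$ have order bounded by a single integer, with estimates
which are continuous in $v$. By Sobolev's lemma, $T_v$ is a smooth density, and its value at a point
$x$ is continuous in $v$. Moreover $T_{av}(x)=ix(a)T_v(x)$ for $a\in\ka_0$. For suitable $\eta,\phi,x$,
the functional $v\mapsto T_v(x)$ is non-zero. Compose it with a longest product of elements of $\ka_1$
which does not kill it. The result vanishes on $\ka_1E$. Hence $\Phi_xE\ne0$, and the same holds at
every point of $\caO$.
\end{proof}

\subsection{The localizing operator}

Fix $\lambda$, with orbit $\caO$, and put $x(g):=\lambda\circ\Ad_g$. Choose an open neighborhood $U$ of
$\lambda$ in $\ka_0^*$, in which $\caO\cap U$ is closed, and a smooth map $s:U\to G_0$ such that
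$s(\lambda)=1$ and $x(s(y))=y$ for $y\in\caO\cap U$. If $x(g)\in U$, then
$k(g):=g\,s(x(g))^{-1}$ lies in $H_0$.

Let $\beta\in C_c^\infty(U)$, and let $v$ be a vector in a smooth representation $E$. The map
$y\mapsto\beta(y)s(y)^{-1}v$ is smooth with compact support, so its Fourier transform decreases
rapidly. We may therefore set
\[
M_\beta v:=\int_{\ka_0}e^a\Big(\int_Ue^{-iy(a)}\beta(y)\,s(y)^{-1}v\ dy\Big)da ,
\]
where $da$ and $dy$ are dual Haar measures.

The pairing $\lambda([\xi,\alpha])$ between $\kg_1$ and $\ka_1$ has left kernel $\kh_1$. Choose a basis
$\xi_1,\dots,\xi_l$ of a complement of $\kh_1$, and $\alpha_1,\dots,\alpha_l\in\ka_1$ with
$\lambda([\xi_j,\alpha_{j'}])=\delta_{jj'}$. For $J\subseteq\{1,\dots,l\}$, let $\xi^J$ be the ordered
product. We fix $\beta$ with $\beta(\lambda)=1$ and define the {\bf localizing operator}
\[
\Theta:=\alpha_1\cdots\alpha_l\,M_\beta .
\]
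It commutes with morphisms of smooth representations. In particular
\begin{equation}\label{eq-multiplier}
\Theta(bv)=(\Theta b)v,\qquad\text{with }\Theta b\in\caS(G)\text{ for }b\in\caS(G).
\end{equation}

An {\bf evaluation} on $E$ is a morphism of $H$-representations $\ev:E\to F$, with $F$ a
$\lambda$-representation. It is {\bf separating} if its kernel contains no non-zero
$\caS(G)$-submodule.

\begin{lemma}\label{lem-theta}
There are a Nash function $D$ on $G_0$, with $D(1)\ne0$, and a linear map $\kappa:\caS(G)\to\caS(H)$
such that the following holds for every evaluation $\ev:E\to F$ and every $v\in E$.
\begin{enumerate}
\item $\ev(\xi^Jg\,\Theta v)=0$ if $|J|<l$, and
$\ev(\xi_1\cdots\xi_l\,g\,\Theta v)=D(g)\,\beta(x(g))\,k(g)\ev(v)$.
\item $\ev(b\,\Theta v)=\kappa(b)\ev(v)$ for all $b\in\caS(G)$.
\item If $\ev$ is separating, then $\Theta$, $\ev$ and the projection $E\to\Phi_\lambda E$ have the same
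kernel.
\item If $\ev$ is separating and onto, and $F$ is admissible, then $E$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\ka_0$ we have $\ev(ge^aw)=e^{ix(g)(a)}\ev(gw)$. Fourier inversion gives
\begin{equation}\label{eq-M}
\ev(gM_\beta v)=\beta(x(g))\,k(g)\ev(v).
\end{equation}
Next, $g\,\Theta v=P\,gM_\beta v$, where $P=\Ad_g(\alpha_1\cdots\alpha_l)$ is a product of $l$ elements of
$\ka_1$. Moving $P$ to the left gives
\[
\xi^JP=\sum_{J'\subseteq J}\pm\big(\ad(\xi^{J'})P\big)\,\xi^{J\setminus J'}.
\]
Each $\ad\xi_j$ lowers the number of odd factors by at most one, and $\ka_1$ acts by zero on $F$. So
only the term with $|J'|=l$ survives under $\ev$. It contributes the scalar
$D(g)=\pm\det\big(i\lambda([\xi_j,\Ad_g\alpha_{j'}])\big)$. This proves (i).

By the Poincar\'e--Birkhoff--Witt theorem, $b$ is uniquely a sum of terms $y\,\xi^J\phi_{y,J}$, where $y$
runs over the ordered monomials in a basis of $\kh_1$ and $\phi_{y,J}\in\caS(G_0)$. Let $\phi_y$ be the
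coefficient with $|J|=l$. The density $D\cdot(\beta\circ x)\,\phi_y$ is supported in the product of $H_0$
by a compact set. So its image $\psi_y$ under $g\mapsto k(g)$ lies in $\caS(H_0)$. By (i), the element
$\kappa(b):=\sum_yy\,\psi_y$ satisfies (ii).

Suppose that $\ev$ is separating. If $\ev(v)=0$, then $\ev(\caS(G)\Theta v)=0$ by (ii), so $\Theta v=0$.
If $\Theta v=0$, apply (i) with $g=1$ to the evaluation $E\to\Phi_\lambda E$: the image of $v$ in
$\Phi_\lambda E$ vanishes. As $\ev$ factors through $\Phi_\lambda E$, this proves (iii).

Finally, let $c\in\caS(H)$ have finite non-zero rank on $F$. By (iii) and \eqref{eq-multiplier}, the
element $\Theta(cb)$ of $\caS(G)$ has finite rank on $E$, for every $b\in\caS(G)$. It is non-zero for a
suitable $b$, since $\caS(G)E$ is dense.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm-mackey}]
(i) Let $\varphi,\varphi'\in\Ind_H^GF$ be homogeneous and non-zero. The evaluation at $(1,1)$ is
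separating on $\caS(G)\varphi+\caS(G)\varphi'$. It maps each summand onto a non-zero
$\caS(H)$-submodule of $F$, that is, onto $F$. By Lemma \ref{lem-theta}(iii), $\Theta$ has the same
non-zero image on the two summands. So all non-zero submodules of $\Ind_H^GF$ have a non-zero
intersection $I(F)$. It is simple, and it is admissible by Lemma \ref{lem-theta}(iv).

(ii) By Lemma \ref{lem-theta}(iii), we have $\Phi_\lambda I(F)\simeq F$. In particular $\lambda$ lies in
the support of $I(F)$. If $\gamma$ vanishes near $\overline\caO$, then $\ev(ug[\gamma]v)=0$ for all $u,g$
by \eqref{eq-commute}. So the support is $\overline\caO$. A locally closed orbit is determined by its
closure. This proves injectivity.

Let $E\in\Irr(G)$. By Lemma \ref{lem-support}, there is $\lambda$ such that $F:=\Phi_\lambda E\ne0$. The
projection $\ev:E\to F$ is separating. If $v$ is homogeneous and $\ev(v)\ne0$, then $\Theta v\ne0$, and
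\[
F=\ev\big(\caS(G)\,\Theta v\big)=\kappa(\caS(G))\ev(v).
\]
So $F$ is simple. Let $a\in\caS(G)$ have finite non-zero rank on $E$, and choose $b,b'$ with
$\ev(bab'\,\Theta v)\ne0$. By Lemma \ref{lem-theta}(ii), $\kappa(bab')$ has finite non-zero rank on $F$.
So $F\in\Irr(H,\lambda)$. As $E$ embeds in $\Ind_H^GF$, it is equal to $I(F)$.

(iii) Put $\chi'=\chi\delta_{G/H}^{-1}$ and $F'=F^{\chi'}$. A real Nash character is trivial on
unipotent subgroups, so $F'\in\Irr(H,\lambda)$. Pair a section of $\Ind_H^GF'$ pointwise with a section
of $\Ind_H^GF$, divide by the function $\chi$, and integrate over $H\backslash G$. By Section
\ref{subsec-ind}, this defines a $\chi$-invariant pairing whenever one of the two sections has compact
support.

Take homogeneous $v\in I(F')$ and $w\in I(F)$ with $\langle\ev v,\ev w\rangle\ne0$. By Lemma
\ref{lem-theta}(i), the section $\varphi=\Theta v$ has compact support, and only its component of top
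odd degree is non-zero. So its pairing with any section is an ordinary integral over $\caO$. By
\eqref{eq-M},
\[
\langle\varphi,M_{\beta'}w\rangle=\langle\ev v,\ev w\rangle\int_{\caO\cap U}
\overline{D(s(y))\beta(y)}\ \beta'(y)\,d\mu(y),
\]
where $\mu$ is a nowhere vanishing smooth density. This is non-zero for a suitable $\beta'$. So
$\langle\varphi,I(F)\rangle\ne0$.

Let $b\notin\Ann I(F)$ be homogeneous, and put $\psi=\Theta w$. By simplicity, there are homogeneous
$b_1,b_2$ with $\langle\varphi,b_1bb_2\psi\rangle\ne0$. Since $\varphi$ and $\psi$ have compact support,
invariance gives $(b_1bb_2)^*\varphi\ne0$. So $b^*\notin\Ann I(F')$. By symmetry,
$\Ann I(F')=(\Ann I(F))^*$, that is, $I(F)^\chi=I(F^{\chi'})$. We conclude by (ii) and Lemma
\ref{lem-herm}.
\end{proof}

\section{Reduction along a Heisenberg ideal}\label{sec-svn}

In this section, $t$ is a terminal triple and $R=R_t$. We keep the notations of Lemma
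\ref{lem-terminal}. We describe the set $\Irr(\bar B,f)$ of those elements of $\Irr(\bar B)$ in which
$\kz$ acts by $if$. If $f=0$, then $W=0$ and $R=\bar B$, and the statements below are immediate. So we
assume that $\kz=\gR z$, with $f(z)=1$.

\subsection{The metaplectic covering}

The algebra $\mathcal W:=\kU(\kn)/(z-i)$ is the tensor product of the Weyl algebra of $W_0$ and of the
complex Clifford algebra $\Cl$ of $W_1$. Its symmetrized quadratic elements form a copy of the
orthosymplectic Lie superalgebra of $W$; see \cite{Nishiyama} and \cite[Section 7.3]{GM}. So there is an
$R_0$-equivariant morphism of Lie superalgebras $Q:\kr\to\mathcal W$ such that
\[
[Q(X),w]=[X,w]\quad(w\in W),\qquad Q(X)^*=-Q(X).
\]

Let $\dim W_0=2m$, and let $\mathbb S$ be a simple graded $\Cl$-module. The {\bf Schr\"odinger
representation} of $\kn$ acts on $\caS(\gR^m)\otimes\mathbb S$ \cite[Section 5]{GM}. For $k\in R_0$, the
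action of $k$ on $W_0$ lifts to a metaplectic operator $\mu$ on $\caS(\gR^m)$. Its action on $W_1$ lifts
to an element $c$ of the Pin group, i.e.\ a product of vectors of square $1$ in $\Cl$. The product
$\omega=\mu\otimes c$ is defined up to sign. The pairs $(k,\omega)$ form a double covering $\tR_0$ of
$R_0$. We write its elements as $k$, and denote the second component by $\omega(k)$.

The group $\tR_0$ is graded by $|k|:=|c|$. Its odd elements are those of determinant $-1$ on $W_1$. The
representation $\omega$ has moderate growth and differential $Q$, and
\begin{equation}\label{eq-omega}
\omega(k)\,w\,\omega(k)^{-1}=(-1)^{|k||w|}\Ad_kw\qquad(w\in W).
\end{equation}
We denote by $\omega_t$ the Schr\"odinger representation together with $\omega$ and $Q$. The operator
$\mu$ is unitary, and $\zeta(k):=c^*c$ is a scalar. For a reflection along $w\in W_1$, one has
$\zeta=-i\sgn f([w,w])$. In general, $\zeta(k)=\pm i^{|k|}$. With $\delta=\delta_{G/B}$, we set
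\begin{equation}\label{eq-eps}
\eps_t(k):=\zeta(k)\,\sgn\delta(k)=\zeta(k)\,\sgn\det\big(\Ad_k|_{\kg_1/\kb_1}\big).
\end{equation}

\begin{definition}
A {\bf genuine representation} $\tau$ of $\tR=(\tR_0,\kr)$ is defined like a smooth representation, except
that $\tau(k)$ has degree $|k|$ and
\[
\tau(k)\tau(X)\tau(k)^{-1}=(-1)^{|k||X|}\tau(\Ad_kX).
\]
Moreover, $\kz$ acts by $if$, and the non-trivial element over $1\in R_0$ acts by $-1$.
\end{definition}

The algebra $\caS(\tR)$ is graded accordingly, and $\Irr(\tR)$ is the set of genuine admissible simple
representations, up to parity. For a character $\chi$ with values $\pm1$, the rules
$k^*=\chi(k)\zeta(k)k^{-1}$ and $X^*=-X$ define an involution of $\caS(\tR)$, hence the notion of
$\chi\zeta$-Hermitian representation. Lemmas \ref{lem-core} and \ref{lem-herm} hold in this setting, with
the same proofs.

Let $(\tau,F)$ be genuine. Then $\bar B$ acts on $F\hat\otimes\caS(\gR^m)\otimes\mathbb S$ by
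\begin{equation}\label{eq-product}
\pi(k)=i^{|k|}\tau(k)\omega(k),\qquad\pi(X)=\tau(X)+Q(X)\qquad(k\in\tR_0,\ X\in\kr),
\end{equation}
while $W$ and $\exp W_0$ act through the Schr\"odinger representation. Here $|k|\in\{0,1\}$, and the
factor $i^{|k|}$ compensates for the anticommutation of two odd operators. Suppose that $F$ is simple
and admissible. If both $F$ and $\mathbb S$ have an odd automorphism, this representation is the sum of
two copies of one representation, up to parity. We denote by $\tau\circledast\omega_t$ one of these
copies in that case, and the whole product otherwise.

\subsection{An equivariant Stone--von Neumann theorem}

\begin{theorem}\label{thm-svn}
The map $\tau\mapsto\tau\circledast\omega_t$ is a bijection from $\Irr(\tR)$ onto $\Irr(\bar B,f)$. Let
$\chi$ be a character of $\bar B$ with values $\pm1$. Then $\tau\circledast\omega_t$ is $\chi$-Hermitian if
and only if $\tau$ is $\chi\zeta$-Hermitian.
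\end{theorem}

\begin{proof}
Let $(\pi,E)$ be a smooth representation of $\bar B$ in which $z$ acts by $i$.

\textbf{1. The even variables.} This step is von Neumann's argument, in the smooth form of
\cite{duCloux89}. The twisted convolution algebra of Schwartz functions on $W_0$ acts on $E$. It is the
algebra $\caK$ of operators on $\gR^m$ with Schwartz kernel. Let $(h_j)$ be the Hermite basis and
$e_{jj'}\in\caK$ the matrix units. Put $E':=e_{00}E$. The harmonic oscillator lies in $\kU(\kn_0)$, and
the $e_{0j}$ grow polynomially in $\caK$. So the sequence $(e_{0j}v)_j$ decreases rapidly, for each
$v\in E$. The difference $v-\sum_je_{jj}v$ is killed by $\caK$, hence vanishes. Therefore
$v\mapsto\sum_je_{0j}v\otimes h_j$ is an isomorphism
\begin{equation}\label{eq-factor}
E\simeq E'\hat\otimes\caS(\gR^m).
\end{equation}

\textbf{2. The little supergroup.} The operators $\omega(k)$ act on $E$ through \eqref{eq-factor} and
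through $\Cl$. Define $\tau$ by the formulas \eqref{eq-product}. By \eqref{eq-omega}, the operators
$\tau(k)$ and $\tau(X)$ supercommute with $\caK$ and $\mathcal W$. So they act on the factor $E'$, and they
supercommute with $\omega$ and $Q$. The relations satisfied by $\pi$ then say exactly that $\tau$ is a
genuine representation. Thus $E\mapsto E'$ is an equivalence with the genuine representations endowed with a
supercommuting action of $\Cl$.

By \eqref{eq-jacobi}, the elements of $\caS(\bar B)$ act as finite sums of operators
$\pi(u)\int_{R_0}\pi(k)\phi(k)\,dk$. Here $u\in\kU(\kr)$, and $\phi$ is a Schwartz function with values in
$\caK\otimes\Cl$. Multiplication by $\omega(k)^{\pm1}$ and by $\mathcal W$ preserves the Schwartz
condition. So \eqref{eq-product} shows that $\caS(\bar B)$ and $(\caS(\tR)\otimes\Cl)\hat\otimes\caK$
define the same operators on $E$.

It follows that $E$ is simple if and only if $E'$ is simple over $\mathcal A:=\caS(\tR)\otimes\Cl$. In one
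direction, compress by $e_{00}$. In the other, each non-zero submodule of $E$ contains a homogeneous
vector $v'\ne0$ of $E'$. The surjection $\mathcal A\to\mathcal Av'=E'$ remains surjective after
completed tensor product with $\caS(\gR^m)$, so $v'$ generates $E$. Using the matrix units, we also see
that $E$ is admissible if and only if $E'$ is.

\textbf{3. The odd variables.} If $\dim W_1$ is even, then $\Cl=\mathrm{End}(\mathbb S)$. So
$E'=F\otimes\mathbb S$, and $E'$ is simple and admissible if and only if $F$ is. If $\dim W_1$ is odd,
then $\Cl$ is the product of a matrix superalgebra and of the algebra generated by an odd involution
$\gamma$. We remove the first factor as before. A simple module over $\caS(\tR)\otimes\gC[\gamma]$ is
then either simple over $\caS(\tR)$, or of the form $F\oplus\gamma F$ with $F$ simple. This sum is
topological, by the open mapping theorem. If $b+b'\gamma$ is homogeneous and of finite rank, then
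conjugation by $\gamma$ shows that $b$ and $b'$ have finite rank. So admissibility is the same for both
algebras. By Lemma \ref{lem-core}(ii), an element $F$ of $\Irr(\tR)$ has at most one odd automorphism up to
scalars. If it has one, it gives the first case, and otherwise it gives the second. This proves the
bijection.

\textbf{4. Invariant forms.} By invariance under $\caK$, a $\chi$-invariant form on $E$ is the product
of a form on $E'$ and of the scalar product of $L^2(\gR^m)$. It satisfies
$\omega(k)^\dag\omega(k)=\zeta(k)$. For any such product form which is invariant under $\Cl$, Equation
\eqref{eq-product} gives
\[
\pi(k)^\dag\pi(k)=(-1)^{|k|}\zeta(k)\,\tau(k)^\dag\tau(k)=\zeta(k)^{-1}\tau(k)^\dag\tau(k).
\]
So $E$ is $\chi$-Hermitian if and only if $E'$ is Hermitian over $\mathcal A$, where $\caS(\tR)$ carries
the involution defined by $\chi\zeta$. By Lemma \ref{lem-herm}, this means that the annihilator of $E'$
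is stable under $*$. Since $\Cl$ is a central simple superalgebra, this annihilator is
$\Ann F\otimes\Cl$. It is stable if and only if $\Ann F$ is, that is, if and only if $F$ is
$\chi\zeta$-Hermitian.
\end{proof}

\section{The superunitary dual}\label{sec-dual}

We now prove the two theorems stated in the introduction.

\subsection{Proof of the classification theorem}

For a triple $(B,\km,f)$, let $\Irr(B,f)$ be the set of elements of $\Irr(B)$ in which $\km$ acts by
$if$. The map $B_0\to\bar B_0$ has a Nash section, so $\caS(B)\to\caS(\bar B)$ is onto. Hence
$\Irr(B,f)=\Irr(\bar B,f)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $t=(B,\km,f)$ be a triple with $\ka(t)\ne\kz$. Apply Theorem \ref{thm-mackey} to $\bar B$ and
$\ka(t)$. It identifies $\Irr(B,f)$ with the disjoint union of the sets $\Irr(B',f')$, over the
$B_0$-conjugacy classes of successors. We start from $(G,0,0)$ and iterate. This identifies $\Irr(G)$
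with the disjoint union of the sets $\Irr(B,f)$, over the $G_0$-conjugacy classes of terminal triples.
For $t$ terminal, Theorem \ref{thm-svn} shows that
$\tau\mapsto F:=|\delta|^{-1/2}\otimes(\tau\circledast\omega_t)$ is a bijection from $\Irr(\tR_t)$ onto
$\Irr(B,f)$.

Let $E\in\Irr(G)$ correspond to $F$. The composite of the evaluations embeds $E$ in $\Ind_B^GF$. We
show, by induction on the length of the chain, that $E$ lies in each submodule
$E'=\caS(G)\varphi\ne0$. Let $H$ and $\lambda$ be given by the first step. The restriction of sections to
$H$ is a separating evaluation on $E+E'$, with values in $\Ind_B^HF$. By induction, the image of $E'$
contains that of $E$. By Lemma \ref{lem-theta}(iii), $E'$ contains $\Theta E\ne0$, hence $E$. This proves
(i) and (ii).

The product of the modulus characters along the chain is $\delta$. By Theorem \ref{thm-mackey}(iii), $E$
is Hermitian if and only if $F$ is $\delta^{-1}$-Hermitian. This means that $\tau\circledast\omega_t$ is
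$(\sgn\delta)$-Hermitian. By Theorem \ref{thm-svn}, it means that $\tau$ is $\eps_t$-Hermitian. Theorem
\ref{thm-completion} now gives (iii).
\end{proof}

\subsection{Strong superunitary representations}

Theorem \ref{thm-strong} will follow from a statement on ordinary groups. Let $G_0$ be an almost linear
Nash group, and $\caL$ a finite set of irreducible finite dimensional Nash representations. For smooth
representations $E,E'$ of $G_0$, we write $E\prec_\caL E'$ if $E$ has a finite filtration by closed invariant
subspaces such that each successive quotient receives a morphism with dense range from some
$V\otimes E'$, with $V\in\caL$.

\begin{proposition}\label{prop-finite}
Let $\ehH\ne0$ be a separable unitary representation of $G_0$, with commutant $\caM$. Let $E$ be a smooth
representation which is continuously and densely embedded in $\ehH$, and stable under $\caM$. Suppose that
there is $\caL$ such that $E\prec_\caL PE$ for every non-zero projection $P\in\caM$. Then $\caM$ is finite
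dimensional and $E$ is admissible.
\end{proposition}

\begin{proof}
The algebra $\caM$ acts continuously on $E$, by the closed graph theorem. We follow a chain of triples of
the group $G_0$. We show that the hypothesis passes down each step and that the conclusion passes up. We
use throughout that unipotent ideals act trivially on the elements of $\caL$.

\textbf{1. An Abelian ideal $\ka$.} Put $\Sigma=\supp E$. This is the support of the spectral measure
$S\mapsto P_S$ of $\exp\ka$. If $E\prec_\caL E'$ and $\gamma$ vanishes near $\supp E'$, then $[\gamma]$
kills the successive quotients of the filtration. Such a $\gamma$ is a product of arbitrarily many
functions of the same kind, so $[\gamma]E=0$. Therefore $\Sigma\subseteq\overline S$ for each invariant
Borel set $S\subseteq\Sigma$ with $P_S\ne0$. So all non-empty invariant open subsets of $\Sigma$ are
dense, and $\Sigma$ has a dense open orbit $\caO$. Taking $S=\Sigma\setminus\caO$ shows that $P_\caO=1$.

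Let $\lambda\in\caO$, with stabilizer $H_0$. By Mackey's theorem \cite{Mackey}, $\ehH$ is unitarily induced
from a representation $\ehH'$ of $H_0$ in which $\ka$ acts by $i\lambda$, and $\ehH'$ has the same
commutant $\caM$. The smooth vectors of $\ehH$ are smooth sections, and their evaluation at the origin is
continuous \cite{Poulsen}. On $E$, this evaluation is separating, commutes with $\caM$ and has dense range.
By Lemma \ref{lem-theta}(iii), it embeds $\Phi_\lambda E$ in $\ehH'$, up to a twist by a positive
character.

For $V\in\caL$, we have $\Phi_\lambda(V\otimes PE)=V\otimes P\,\Phi_\lambda E$. Take the closures of the
images of a filtration of $E$, and refine by composition series of the $V|_{H_0}$. This gives
$\Phi_\lambda E\prec_{\caL'}P\,\Phi_\lambda E$, where $\caL'$ is the set of composition factors. So the
hypothesis passes to $(H_0,\ehH',\Phi_\lambda E)$. The conclusion passes back by Lemma
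\ref{lem-theta}(iv).

\textbf{2. The Heisenberg ideal.} At a terminal triple, we apply the projector $e_{00}$, as in the proof
of Theorem \ref{thm-svn}. This operation preserves the commutant, exact sequences and dense ranges. It
commutes with the tensor product by $V\in\caL$, and it reflects admissibility. We are thus reduced to the
case where $G_0$ is a reductive group, possibly multiplied by a central line acting by a character.

\textbf{3. The reductive case.} Put $\mathcal Z=\kU(\kg_0)^{G_0}$. The decomposition of $\ehH$ into
irreducibles gives a spectral measure $S\mapsto P_S\in\caM$ on the space of characters of $\mathcal Z$. Let
$\Sigma$ be its support. If $S$ is compact, $\mathcal Z$ acts on $P_SE$ by elements of $\caM$. We claim
that $\Sigma$ is finite.

Fix $y\in\mathcal Z$. By Kostant's theorem \cite{Kostant75}, there is a monic polynomial $q$ with
coefficients in $\mathcal Z$ such that $q(y)=0$ on $V\otimes E'$, for all $V\in\caL$ and all $E'$. Here $y$
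acts diagonally and the coefficients act on $E'$. Let $S$ be compact with $P_S\ne0$, and let
$C_S\subseteq\gC$ be the compact set of the roots of $q$ at the points of $S$. For $c\notin C_S$, the
operator $q(c)$ is invertible on $P_SE$. So $y-c$ has an inverse on $V\otimes P_SE$, which is holomorphic
in $c$ and vanishes at infinity.

Let $S'$ be compact, with $y(S')\cap C_S=\emptyset$, and let $T:V\otimes P_SE\to P_{S'}\ehH$ be continuous
and equivariant. The functions $T(y-c)^{-1}v$ and $(y-c)^{-1}Tv$ of $c$ glue to an entire function
vanishing at infinity. So $T=0$. Since $E\prec_\caL P_SE$, the map $P_{S'}:E\to P_{S'}\ehH$ vanishes too.
Hence $y(\Sigma)\subseteq C_S$. Shrinking $S$ to a point of $\Sigma$ shows that $y(\Sigma)$ is finite. As
$\mathcal Z$ is finitely generated, the claim follows.

Let $K$ be a maximal compact subgroup. By theorems of Harish-Chandra \cite{Warner}, there are finitely many
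irreducible unitary representations with a given infinitesimal character, and each has finite
$K$-multiplicities. So $\ehH$ is a direct sum of irreducibles, of finitely many types. Let $P$ be the
projection onto one of them. Since $E\prec_\caL PE$, the $K$-multiplicities of $E$, hence of $\ehH$, are
finite. So the sum is finite and $\dim\caM<\infty$. Finally, the $K$-finite elements of $\caS(G_0)$ act
with finite rank, and they are dense. So $E$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
Choose a scalar product for which $\pi_0$ is unitary, and put $E=\ehH^\infty$. The space $\ehH$ is
separable, since the SUR is irreducible. Let $P\ne0$ be a projection commuting with $\pi_0$, and let
$\mathbb P$ be the parity operator. With $n=\dim\kg_1$, the image of the $G_0$-morphism
\[
\big(\kU_n(\kg)\oplus\kU_n(\kg)\big)\otimes PE\to E,\qquad(u,u')\otimes v\mapsto uv+u'\mathbb Pv,
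\]
is graded and $G$-invariant, hence dense. So $E\prec_\caL PE$, where $\caL$ is the set of composition
factors of $\kU_n(\kg)$. By Proposition \ref{prop-finite}, $\pi_0$ is a finite sum of irreducibles and the
SUR is admissible. Schur's Lemma follows from Lemma \ref{lem-core}(ii).

A superunitary intertwiner restricts to the cores. Conversely, let $T$ be an even isometric isomorphism
between two cores. Its inverse is a densely defined adjoint for the superhermitian forms, so $T$ is
closable. Its closure is $G_0$-equivariant. Its modulus is therefore affiliated with the finite dimensional
algebra $\caM$, and $T$ is bounded. The same holds for $T^{-1}$. The cores are dense in the spaces of smooth
vectors, so $T$ extends to a superunitary intertwiner.
\end{proof}

\section{Applications}\label{sec-appl}

We describe a large class for which the classification is complete. We then show that the obstruction
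$\eps_t$ does occur.

\subsection{Supergroups with unipotent odd part}

\begin{corollary}\label{cor-radical}
Suppose that $\kg_1$ lies in the unipotent radical of $G$. Then each little supergroup is a product
$R_t=\exp\kz\times L_t$, with $L_t$ an ordinary reductive Nash group. Let $\widetilde L_t$ be the preimage of
$L_t$ in $\tR_t$, and $\widetilde L_t^{\mathrm{ev}}$ its even subgroup. Then $\Irr(G)$ is in bijection with
the conjugacy classes of pairs $(t,\sigma)$, where $\sigma$ is a genuine irreducible Harish-Chandra module of
$\widetilde L_t^{\mathrm{ev}}$. If $L_t$ is connected, the pair gives an element of $\widehat G$ if and only
if $\sigma$ has a non-zero invariant Hermitian form.
\end{corollary}

\begin{proof}
The intersection of $\kb$ with the unipotent radical of $G$ is a unipotent ideal of $\kb$, and it contains
$\kb_1$. So $R_t/\exp\kz$ is purely even and reductive, and the Levi decomposition gives $L_t$. Up to parity,
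a genuine simple representation is induced from one of $\widetilde L_t^{\mathrm{ev}}$, which is unique up to
conjugation. By the Casselman--Wallach theorem \cite{BK}, the admissible simple representations of a
reductive group correspond to its irreducible Harish-Chandra modules, compatibly with Hermitian duality. If
$L_t$ is connected, then $\eps_t=1$.
\end{proof}

\begin{example}
If $G$ is unipotent, then $R_t=\exp\kz$. By Proposition \ref{prop-orbits}, $\widehat G=\Irr(G)$ is the set of
all coadjoint orbits in $\kg_0^*$. For a Heisenberg supergroup, we get the characters and the Schr\"odinger
representations. The list in \cite[Section 7.1]{GM} records in addition the choices of grading and of inner
product on each of them.
\end{example}

\begin{example}
Consider a super-Poincar\'e group of signature $(p,q)$. Thus $G_0=\mathrm{Spin}^0(p,q)\ltimes V$, and $\kg_1$
is a real spinor module with a non-degenerate equivariant bracket $\kg_1\times\kg_1\to V$. The unipotent
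radical is $V\oplus\kg_1$, and the first ideal of the chain is $V$. Let $\lambda\in V^*$ be a non-null momentum
such that the form $\lambda([-,-])$ on $\kg_1$ is non-degenerate. The successor defined by $\lambda$ is
terminal, with $W=\kg_1$, and $L_t$ is Wigner's little group. We obtain one multiplet
$\Ind_B^G(\tau\circledast\omega_t)$ for each $\tau$, whatever the signature of $\lambda([-,-])$. The standard
theory \cite{CCTV} requires this form to be definite.
\end{example}

\subsection{The affine supergroups}

Let $A_{m|n}=\GL(m|n,\gR)\ltimes\gR^{m|n}$. Its unipotent radical is $\gR^{m|n}$. For $m\ge1$, there are two
orbits of even linear forms on it. The stabilizer in $\GL(m|n,\gR)$ of a non-zero form is $A_{m-1|n}$. By
induction, the terminal triples are indexed by $j\in\{0,\dots,m\}$. They satisfy $W=0$ and
$R_t=\exp\kz\times\GL(j|n,\gR)$. As a representation of $\GL(n,\gR)$, the space $\kg_1/\kb_1$ has $m-j$
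composition factors, each of them standard or dual to it. Let $\eps$ be the sign of the determinant on
$\GL(n,\gR)$, so that $\eps_t=\eps^{m-j}$. Theorem \ref{thm-main} gives the following result.

\begin{corollary}
The superunitary dual of $A_{m|n}$ is
\[
\widehat{A_{m|n}}\simeq\bigsqcup_{j=0}^m\big\{\tau\in\Irr(\GL(j|n,\gR))\ \big|\ \tau\text{ is }
\eps^{m-j}\text{-Hermitian}\big\}.
\]
\end{corollary}

For instance, let $n\ge1$ and let $m-j$ be odd. The trivial representation of $\GL(j|n,\gR)$ is unitary, but the
representation of $A_{m|n}$ attached to it is not superunitary.

\end{document}
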